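\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\myk}{\mathfrak{k}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\levy}{L\'{e}vy }
\newcommand{\pf}{\noindent{\bf Proof} \ }
\newcommand{\eop}{\ $\Box$\vspace{2ex}}

\begin{document}

\begin{center}
{\large\bf Angular parts of Markov processes under arbitrary\\ Lie group actions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Summary} \ Let a Markov process be invariant under a smooth action of a Lie group $K$,
and condition on its path in the space of orbits. We prove that if the conditioned process can be
produced from a nonrandom path by some rcll motion in $K$, then it can be produced by a
nonhomogeneous \levy process in $K$. The isotropy groups may be noncompact and may vary along the
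path. When they are compact, an angular part with independent increments exists for the whole life
time, including the visits to singular orbits. We also obtain a variance criterion for compact $K$,
and a skew product on every homogeneous space. Examples show that the hypotheses cannot be dropped.
\end{quote}

\section{Introduction}

Once the distance of a Euclidean Brownian motion from the origin has been observed for all time,
its direction moves as a spherical Brownian motion with a known clock. Galmarino \cite{G} found the
same structure in isotropic diffusions, and Liao \cite{L09} traced it to group invariance alone.
Let $x_t$ be a Markov process in a manifold $X$, invariant under a Lie group $K$. Suppose that there
is a submanifold transversal to the orbits, all of whose interior points have the same compact
isotropy group $M$. Theorem~3 of \cite{L09} says that, given the radial path, and up to the exit
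from the orbits of these points, the angular part is a nonhomogeneous \levy process in $K/M$.
Theorem~4 of \cite{L09} deduces a skew product when $x_t$ is continuous and $K/M$ is irreducible.
Evans, Hening and Wayman \cite{EHW} showed that this last result needs a further hypothesis when
$\dim K/M=1$.

In \cite{L14}, Liao represented \levy processes with fixed jumps in $K/M$ and lifted them to $K$;
see also the book \cite{L18} and the survey \cite{AL}. As far as we know, the decomposition of a
general invariant Markov process has been obtained only on a product $Y\times(K/M)$ with $M$
compact. For stochastic differential equations and smooth diffusions there are the geometric
decompositions of \cite{LO,ELL}, and the case of a vector group goes back to \c{C}inlar \cite{C}.

In this paper we remove the transversal submanifold, the constancy and the compactness of the
isotropy group, and the stopping. Given the radial path, we write $x_t=g_t\gamma_t$, where
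$\gamma_t$ is nonrandom, and call the $K$-valued process $g_t$ an angular part. It is far from
unique. Our main result, Theorem~\ref{th1}, holds for every smooth action that has a radial part:
{\em on any interval $[T,T')$ on which some angular part is rcll (right continuous with left limits),
some angular part is a nonhomogeneous \levy process in $K$.} The condition is obviously necessary.
It holds automatically on $Y\times(K/M)$ for any closed subgroup $M$, so Theorem~3 of \cite{L09} is
a special case.

One would like a \levy angular part for all time, but this can fail because the process may spin
near a singular orbit. Theorem~\ref{th2} shows that, when the isotropy groups are compact, only
path regularity is lost. There is an angular part with independent increments on the whole life
time, and it is rcll near every time near which any angular part is. For compact $K$,
Theorem~\ref{th3} decides by a sum of variances when an rcll angular part exists.

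Section~2 describes the conditioned process. Section~3 proves estimates for products of centered
random elements of $K$. The main one, Lemma~\ref{escape}, is uniform over all isotropy groups of
points in a compact set, and takes the place of the invariant complements and coordinates used in
\cite{L09,L14}. The three theorems above are proved in section~4. In section~5 we obtain a skew
product for continuous processes without irreducibility or compactness. Section~6 contains the
examples.

The scheme of discretizing, centering and passing to a limit comes from Stroock and Varadhan
\cite{SV} and Feinsilver \cite{F}. The shifts in the proof of Theorem~\ref{th2} are a classical
device, see Csisz\'ar \cite{Cs}.

\section{Conditioning on the radial part}

Let a Lie group $K$ act smoothly on a manifold $X$. Both are second countable, and $K$ need not be
connected. The isotropy group of $x$ is $K_x$, and the Lie algebras of $K$ and $K_x$ are $\myk$ and
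$\myk_x$. In order to have a radial part, we assume that some Borel set $Y\subset X$ meets each
orbit exactly once. This holds whenever $X/K$ is Hausdorff, in particular for proper actions.
A Borel subset of a product of Polish spaces with $\sigma$-compact sections admits a Borel selection
\cite[Theorem 18.18]{K}. Hence there are Borel maps $J:X\to Y$ and $S:X\to K$ with $x=S(x)J(x)$.

Let $x_t$ be a Markov process in $X$ with laws $P_x$, Borel in $x$, whose paths are rcll before the
life time $\zeta$. We use the Markov property only at fixed times. The process is assumed to be
$K$-invariant, that is, $P_{kx}=kP_x$ for $k\in K$. The cemetery is treated as a point of $Y$ fixed
by $K$. An initial distribution is fixed throughout.

Put $y_t=J(x_t)$, and let $D$ be the set of nonnegative dyadic rationals. The {\em radial path} is
$y=(y_t)_{t\in D}$. It determines $\zeta$. If $X/K$ is Hausdorff, it determines $y_t$ for all $t$,
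by the right continuity of the orbit $Kx_t$. Let $P^y$ be the conditional law of the process given
$y$, and let $O_t=Ky_t$. The first lemma adapts the conditioning argument of \cite{L09}.

\begin{lemm}\label{cond}
For almost every $y$, there are probability kernels $R_{s,t}$ from $O_s$ to $O_t$, for $s<t<\zeta$
in $D$, such that $R_{s,t}(kx,\cdot)=kR_{s,t}(x,\cdot)$ for all $k\in K$ and $x\in O_s$, and such
that $x_t$, $t\in D\cap[0,\zeta)$, is a Markov process with these kernels under $P^y$.
\end{lemm}

\pf For $t\in D$, let $\Lambda_t(y,\cdot)$ be the conditional law of $x_t$ given $y$ under
$P_{y_0}$, chosen Borel in the whole path $y$, including $y_0$. An element $m\in K_{y_0}$ preserves
$P_{y_0}$ and does not change $y$. Letting $m$ run through a countable dense set, we see that
$P_{y_0}$-almost surely $\Lambda_t(y,\cdot)$ is $K_{y_0}$-invariant. It is also carried by $O_t$.
The set $G$ of paths with these two properties for all $t\in D$ is Borel. Indeed, $K$ is
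$\sigma$-compact, so the pairs $(x,\mu)$ with $\mu$ not $K_x$-invariant form an $F_\sigma$ set.

Let $\theta_s$ be the time shift and $\mathcal F_s$ the natural filtration. Given $\mathcal F_s$,
the shifted process has law $P_{x_s}=S(x_s)P_{y_s}$. Thus $\theta_sy\in G$ almost surely, and
\[P(x_t\in\cdot\mid\mathcal F_s\vee\sigma(y))=S(x_s)\Lambda_{t-s}(\theta_sy,\cdot).\]
Put $R_{s,t}(x,\cdot)=S(x)\Lambda_{t-s}(\theta_sy,\cdot)$. This kernel is equivariant because
$S(kx)^{-1}kS(x)\in K_{y_s}$. The Markov property amounts to countably many identities, so it holds
under $P^y$ for almost every $y$. \eop

{\em From now on we fix a radial path as in Lemma~\ref{cond}, write $P$ for $P^y$, and write $D$
for $D\cap[0,\zeta)$.} All results below therefore hold for almost every radial path, with a single
exceptional set. The Chapman--Kolmogorov equations for $R_{s,t}$ hold at some point of each orbit,
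and hence everywhere. The sign $\sim$ means ``has the law (of)''.

A {\em reference path} is a nonrandom path $\gamma_t$, $0\le t<\zeta$, such that
$x_t\in K\gamma_t$ almost surely for each $t$. If $X/K$ is Hausdorff, any choice of
$\gamma_t\in Ky_t$ will do. An {\em angular part} on an interval $I$, relative to $\gamma$, is a
process $g_t$ in $K$, on any probability space, such that $g_t\gamma_t$ and $x_t$ have the same
finite dimensional distributions on $I$. If $g$ is rcll, then so is $\gamma$ on $I$; to see this,
apply the equality in law to a monotone sequence of times and its limit.

A process $k_t$ in $K$ has {\em independent increments} if $k_{t_0}$,
$k_{t_0}^{-1}k_{t_1},\ldots,k_{t_{m-1}}^{-1}k_{t_m}$ are independent whenever $t_0<\cdots<t_m$.
If it is also rcll, it is a {\em nonhomogeneous \levy process}.

Let $\Delta\subset D$ and $\beta_t\in O_t$ for $t\in\Delta$. A process $u_t$, $t\in\Delta$, in $K$
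is called a {\em lift along $\beta$} if it has independent increments and
\[u_t\beta_t\sim x_t,\qquad u_s^{-1}u_t\beta_t\sim R_{s,t}(\beta_s,\cdot)\quad(s<t).\]
By equivariance, $u_t\beta_t$ and $x_t$ are then equal in law as processes on $\Delta$. For a finite
grid $t_0<\cdots<t_m$ in $D$ we abbreviate $R_{t_{i-1},t_i}$, $\beta_{t_i}$, $\gamma_{t_i}$ to
$R_i$, $\beta_i$, $\gamma_i$. The following facts are immediate from the definition.

\begin{itemize}
\item[(L1)] If $u_0,h_1,\ldots,h_m$ are independent, $u_0\beta_0\sim x_{t_0}$ and
$h_i\beta_i\sim R_i(\beta_{i-1},\cdot)$, then $u_0h_1\cdots h_i$ is a lift on the grid. Likewise,
lifts along $\beta$ on adjacent intervals with a common endpoint in $D$ can be joined, by continuing
the first with an independent copy of the increments of the second.
\item[(L2)] If $u$ is a lift along $\beta$ and $\beta_t=b_t\beta'_t$ with $b_t\in K$ nonrandom, then
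$u_tb_t$ is a lift along $\beta'$, and conversely.
\item[(L3)] A limit, in finite dimensional distributions, of lifts along $\beta$ is a lift along
$\beta$.
\end{itemize}

\section{Centered products in a Lie group}

Give $\myk$ an inner product and $K$ the corresponding right invariant Riemannian metric. If $K$ is
connected, let $|g|$ be the distance from the identity $e$ to $g$. In general, pick representatives
$s_1,s_2,\ldots$ of the other components, give $s_n^{\pm1}$ length $n$, and let $|g|$ be the infimum
of the total lengths of words for $g$ in these letters and the elements of the identity component.
Then $|gh|\le|g|+|h|$, $|g^{-1}|=|g|$, the balls $B_A=\{|g|\le A\}$ are compact, and $|g|$ agrees
with the Riemannian distance when either is less than $1$. Put $d(g,h)=|gh^{-1}|$.

Each orbit carries the metric $\rho(x,x')=\min\{|g|:gx=x'\}$, whose closed balls are compact. With
$L_A=1\vee\max_{a\in B_A}\|\Ad(a)\|$,
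\begin{equation}\label{lip}
\rho(x,gx)\le|g|,\qquad \rho(ax,ax')\le L_A\,\rho(x,x')\ \ \mbox{if }|a|\le A,\ \rho(x,x')<1.
\end{equation}
Let $\pi_x$ be the orthogonal projection of $\myk$ onto $\myk_x^\perp$. The next lemma is the only
place where the smoothness of the action is used in proving Theorem~\ref{th1}. Its first step is the
period bounding lemma, see \cite{Y,De}.

\begin{lemm}\label{geom}
Let $C\subset X$ be compact. If $r>0$ is small enough, then
\[\tfrac12\rho(x,gx)\le\|\pi_x\log g\|\le2\rho(x,gx)\qquad(x\in C,\ |g|\le2r).\]
\end{lemm}

\pf There is $r_1>0$ such that, for $x\in C$ and $\|\xi\|\le r_1$, the curve
$\phi(t)=\exp(t\xi)x$, $0\le t\le1$, stays in one of finitely many compact coordinate balls, on
which the vector field generated by $\xi$ has Lipschitz constant at most $1/2$. If
$\phi(1)=\phi(0)$, then $\int_0^1\phi'=0$, so
\[\max\|\phi'\|\le\max_{s,t}\|\phi'(t)-\phi'(s)\|\le\tfrac12\max_{s,t}\|\phi(t)-\phi(s)\|
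\le\tfrac12\max\|\phi'\|.\]
Thus $\phi'=0$. Hence $\|\xi\|\le r_1$ and $\exp\xi\in K_x$ imply $\xi\in\myk_x$.

Take $r<\min(1,r_1)/8$ so small that $\exp$ is injective on the ball of radius $8r$ and $\log$ is
$2$-bi-Lipschitz on $(B_{4r},d)$. Choose $h$ with $hx=gx$ and $|h|=\rho(x,gx)$. Then
$m=h^{-1}g\in K_x\cap B_{4r}$, so $\log m\in\myk_x$ and
$\|\pi_x\log g\|\le\|\log g-\log m\|\le2d(g,m)=2|h|$. Conversely,
$m'=\exp((1-\pi_x)\log g)\in K_x\cap B_{4r}$, so $\rho(x,gx)\le d(g,m')\le2\|\pi_x\log g\|$. \eop

We always take $r$ as small as in this proof, and so small that $4r$ is below the injectivity radius
of $K$.

Let $\xi_1,\xi_2,\ldots$ be an orthonormal basis of $\myk$, regarded as left invariant vector
fields. For a smooth $f$ on $K$, let $\|f\|$ be the largest of the sup norms of $f$, $\xi_if$ and
$\xi_i\xi_jf$. This norm is invariant under left translations. A random element $h$ of $K$ has
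{\em weight} $w$ if
\[|Ef(h)-f(e)|\le w\|f\|\quad\mbox{whenever }\|f\|<\infty.\]
Every $h$ has weight $2$. Weights add under independent products, and pass to limits in law.

Let $h_1,\ldots,h_m$ be independent, $u_0=e$ and $u_j=h_1\cdots h_j$. Put $\tau_0=0$, let
$\tau_{l+1}$ be the first $j>\tau_l$ with $|u_{\tau_l}^{-1}u_j|\ge\varepsilon$ (infinite if there is
none), and let $N_\varepsilon$ be the number of finite $\tau_l$ with $l\ge1$.

\begin{lemm}\label{osc}
If $h_i$ has weight $w_i$ and $w=\sum w_i$, then
\[EN_\varepsilon\le c_\varepsilon w,\qquad P(N_\varepsilon\ge2)\le(c_\varepsilon w)^2,\qquad
E(|u_m|\wedge1)^2\le cw,\]
where $c_\varepsilon$ and $c$ do not depend on $m$ or the $h_i$.
\end{lemm}

\pf Take a smooth $f\ge0$ with $f(e)=0$ and $f(g)=1$ for $|g|\ge\varepsilon$. Conditioning on the
past at each step gives
\[P(\tau_{l+1}\le m)\le Ef(u_{\tau_l\wedge m}^{-1}u_{\tau_{l+1}\wedge m})
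\le\|f\|\,E\sum_{\tau_l<i\le\tau_{l+1}\wedge m}w_i.\]
Summing over $l$ proves the first bound. The second follows from the first by restarting at
$\tau_1$. For the third, use a smooth $f\ge(|g|\wedge1)^2$ with $f(e)=0$ and $\|f\|<\infty$. \eop

Let $\mu$ be a probability measure on an orbit. The function
$p\mapsto\int(\rho(p,x)\wedge r)^2\mu(dx)$ on the orbit is $\rho$-continuous, at most $r^2$, and
tends to $r^2$ at infinity. So it has a minimum $v$, the {\em spread} of $\mu$, attained at a point
$\beta$, a {\em center} of $\mu$. (This is a truncated Fr\'echet mean.) By Borel selection there is
a random $h\in K$ with $h\beta\sim\mu$ and $|h|=\rho(\beta,h\beta)$. We call it a {\em centered
step}. Note that $E(|h|\wedge r)^2=v$.

\begin{lemm}\label{center}
A centered step $h$ and its inverse have weight $cv$, where $c$ depends only on $K$ and $r$.
\end{lemm}

\pf For $a\in K$ we have $\rho(a\beta,h\beta)\le d(h,a)$, and so
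\[v\le E[d(h,a)^2;|h|<r]+r^2P(|h|\ge r),\]
with equality at $a=e$. Let $\lambda(h)\in\myk$ be the Riemannian normal coordinate of $h$ at $e$.
Differentiating in $a$ at $e$ gives $E[\lambda(h);|h|<r]=0$. On $\{|h|<r\}$,
$f(h^{\pm1})-f(e)=\pm df_e(\lambda(h))+O(\|f\||h|^2)$. On $\{|h|\ge r\}$,
$|f(h^{\pm1})-f(e)|\le2\|f\|$. Take expectations. \eop

A {\em run} on a grid $t_0<\cdots<t_m$ in $D$ starts from a point $\beta_0\in O_{t_0}$, and takes
$\beta_i$ to be a center of $R_i(\beta_{i-1},\cdot)$, with spread $v_i$ and centered step $h_i$.
The steps are taken independent, and $u_i=h_1\cdots h_i$. Then $u_i\beta_i$ is the Markov chain with
kernels $R_i$ started at $\beta_0$. We show that a run with a given total spread has a definite
chance to leave any thin tube. The difficulty is that a displacement made at one time may lie in the
isotropy group at a later time, and so be forgotten.

\begin{lemm}\label{escape}
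Let $C$ and $r$ be as in Lemma~\ref{geom}. There is $\eta_0>0$ such that for each
$\eta\in(0,\eta_0]$ there is $\delta\in(0,1)$ with the following property. If a run satisfies
$\beta_i\in C$ for $i<m$ and
\[v_1+\cdots+v_{m-1}<\eta\le v_1+\cdots+v_m,\]
then for any points $p_i\in O_{t_i}$,
\begin{equation}\label{tube}
P\bigl(\rho(u_i\beta_i,p_i)\le\delta\mbox{ for }1\le i\le m\bigr)\le1-\delta.
\end{equation}
\end{lemm}

\pf Let $1-q$ be the probability in (\ref{tube}), and let $L=L_1$. Positive constants $c,c'$ depend
only on $K$ and $r$. It suffices to prove that $q\ge c'\eta$ when $\eta_0$ and $\delta/\eta$ are
small enough, since we may then take $\delta\le c'\eta$. We may assume $q<1/2$. By Lemmas~\ref{osc}
and~\ref{center}, the event $H=\{|u_i|\le r/4$ for all $i<m\}$ has probability at least $1/2$. Since
$v_i=r^2P(|h_i|\ge r)+E[|h_i|^2;|h_i|<r]$, one of three cases occurs.

{\em Case 1: $v_m\ge\eta/2$.} By the definition of the spread,
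$v_m\le L^2\delta^2+r^2P(\rho(h_m\beta_m,p)>L\delta)$ for every $p\in O_{t_m}$. Condition on
$h_1,\ldots,h_{m-1}$, take $p=u_{m-1}^{-1}p_m$, and use (\ref{lip}) on $H$. This gives
$q\ge(\eta/2-L^2\delta^2)/(2r^2)$.

{\em Case 2: $r^2\sum_{i<m}P(|h_i|\ge r)\ge\eta/4$.} The event $H$ meets the event in (\ref{tube}),
so $\rho(\beta_i,p_i)\le r/4+\delta$ for $1\le i<m$. The events
\[H_i=\{|u_l|\le r/4\mbox{ for all }l<i,\ |h_i|\ge r\},\qquad1\le i<m,\]
are disjoint, and $P(H_i)\ge P(|h_i|\ge r)/2$. On $H_i$,
\[\rho(u_i\beta_i,p_i)\ge\rho(h_i\beta_i,\beta_i)-|u_{i-1}|-\rho(\beta_i,p_i)\ge r/2-\delta>\delta.\]
Hence $q\ge\eta/(8r^2)$.

{\em Case 3: $\sum_{i<m}E[|h_i|^2;|h_i|<r]\ge\eta/4$.} Divide the compact set of all orthogonal
projections in $\myk$ into $\nu$ classes of diameter at most $1/8$, where $\nu$ depends only on
$\dim K$. For some class, the indices $i<m$ with $\pi_{\beta_i}$ in that class contribute at least
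$\eta/(4\nu)$ to the sum. Let $j$ be the last of these indices. For each of them, on $\{|h_i|<r\}$,
Lemma~\ref{geom} gives
\[\|\pi_{\beta_j}\log h_i\|\ge\|\pi_{\beta_i}\log h_i\|-\tfrac18\|\log h_i\|\ge\tfrac14|h_i|.\]
Fix a smooth $\chi:K\to[0,1]$ equal to $1$ on $B_r$ and to $0$ off $B_{2r}$, and put
$F(g)=\chi(g)\|\pi_{\beta_j}\log g\|^2$. Then $0\le F\le1$, $F(e)=0$, and
$\sum_{i\le j}EF(h_i)\ge\eta/(64\nu)$.

Let $u'$ be an independent copy of $u$, and let $\bar u=(u'_j)^{-1}u_j$. This is a product of $2j$
independent factors $\bar h_l$, among them $h_1,\ldots,h_j$, with weights $w_l$ of sum at most
$c\eta$. Let $\bar u_l$ be the partial products. The function $f_a(g)=F(ag)-F(g)$ satisfies
$\|f_a\|\le c(|a|\wedge1)$, and $f_a(g)-f_a(e)=F(ag)-F(a)-F(g)$. So by Lemma~\ref{osc},
\[|EF(\bar u_l)-EF(\bar u_{l-1})-EF(\bar h_l)|\le cw_l\,E(|\bar u_{l-1}|\wedge1)\le cw_l\sqrt\eta.\]
Summing over $l$,
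\begin{equation}\label{low}
EF(\bar u)\ge\eta/(64\nu)-c\eta^{3/2}.
\end{equation}
On the other hand, suppose that $u_j\beta_j$ and $u'_j\beta_j$ are both within $\delta$ of $p_j$ and
that $|u'_j|\le1$. Then $\rho(\beta_j,\bar u\beta_j)\le2L\delta$, and $F(\bar u)\le16L^2\delta^2$ by
Lemma~\ref{geom}. If instead $|u'_j|>1$ and $F(\bar u)\ne0$, then also $|u_j|>1/2$. By independence
and Lemma~\ref{osc}, this has probability at most $c\eta^2$. Therefore
$EF(\bar u)\le16L^2\delta^2+2q+c\eta^2$. Together with (\ref{low}), this gives $q\ge c'\eta$. \eop

\section{Angular part}

We will use the following remark. If $G_0,G_1,\ldots,G_m$ are events and
$P(G_i\mid G_0\cap\cdots\cap G_{i-1})\le1-q_i$ for $i\ge1$, then
\begin{equation}\label{prod}
\sum_iq_i\le-\log P(G_0\cap\cdots\cap G_m).
\end{equation}

\begin{lemm}\label{main}
Let $I=[T,T']$ with $0\le T<T'\in D$, and let $\Delta=D\cap I$. If there is an rcll angular part $g$
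on $I$ relative to $\gamma$, then there is a lift along $\gamma$ on $\Delta$ whose paths almost
surely have one-sided limits at all points of $I$.
\end{lemm}

\pf {\em Step 1: choice of constants.} Take any grid in $\Delta$, and let
$G_i=\{x_{t_i}\in B_A\gamma_i\}$. Given $x_{t_{i-1}}=a\gamma_{i-1}$ with $|a|\le A$, the probability
of $G_i$ is
\[R_i(\gamma_{i-1},a^{-1}B_A\gamma_i)\le R_i(\gamma_{i-1},B_{2A}\gamma_i).\]
So by (\ref{prod}),
\begin{equation}\label{tail}
\sum_iR_i(\gamma_{i-1},O_{t_i}\setminus B_{2A}\gamma_i)\le-\log P\bigl(\sup_{t\in I}|g_t|\le A\bigr),
\end{equation}
and the right side tends to $0$ as $A\to\infty$. In particular there is $A_0$ with
$R_{s,t}(\gamma_s,B_{A_0}\gamma_t)>1/2$ for all $s<t$ in $\Delta$. Let $C$ be the closure of
$\bigcup_{t\in I}B_{A_0+1}\gamma_t$, which is compact because $\gamma$ is rcll. Choose $r$ by
Lemma~\ref{geom}. Choose $\eta\le\eta_0$ so small that any product of independent centered steps
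with total spread less than $\eta$ lies in $B_1$ with probability greater than $1/2$. This is
possible by Lemmas~\ref{osc} and~\ref{center}. Let $\delta$ be given by Lemma~\ref{escape}.

{\em Step 2: runs.} Let $\Delta_n=\{t_0<t_1<\cdots\}$ consist of the multiples of $2^{-n}$ in $I$,
with $n$ so large that $T'\in\Delta_n$. Start a run at $\beta_0=\gamma_0$. At the first index $i$ at
which its total spread reaches $\eta$, call the run complete, discard its last center, reset
$\beta_i=\gamma_i$, and start a new run there. Continue to the end of the grid. We claim that
\begin{equation}\label{near}
\beta_i\in B_{A_0+1}\gamma_i\subset C\quad\mbox{for all }i.
\end{equation}
Indeed, suppose that there is no reset at $i$ and that the current run started at $l$. The point
$h_{l+1}\cdots h_i\beta_i$ has law $R_{t_l,t_i}(\gamma_l,\cdot)$. So the events
$\{h_{l+1}\cdots h_i\beta_i\in B_{A_0}\gamma_i\}$ and $\{h_{l+1}\cdots h_i\in B_1\}$ both have
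probability greater than $1/2$. They intersect, which proves (\ref{near}). Thus Lemma~\ref{escape}
applies to each complete run.

{\em Step 3: the number of runs is bounded in $n$.} Let $\tau\in[T,T')$, let $\kappa$ be in the
support of the law of $g_\tau$, and put $\delta'=\delta/L_{|\kappa|+1}$. By right continuity, there
is $\tau'>\tau$ such that the event
\[G=\{x_t\in B_{\delta'}\kappa\gamma_t\mbox{ for all }t\in\Delta\cap(\tau,\tau')\}\]
has positive probability. Consider a complete run from $t_l$ to $t_m$ inside $(\tau,\tau')$. Given
the past and $x_{t_l}=a\gamma_l$ with $a\in B_{\delta'}\kappa$, the points $a^{-1}x_{t_i}$ form the
chain started at $\gamma_l$. If $x_{t_i}\in B_{\delta'}\kappa\gamma_i$, then
$\rho(a^{-1}x_{t_i},a^{-1}\kappa\gamma_i)\le\delta$ by (\ref{lip}). By Lemma~\ref{escape}, the
conditional probability that this happens for all $l<i\le m$ is at most $1-\delta$. By (\ref{prod}),
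at most $-\delta^{-1}\log P(G)$ complete runs lie inside $(\tau,\tau')$.

The same argument, with $g_{\tau-}$, applies to an interval to the left of each $\tau\in(T,T']$. By
compactness, finitely many such open intervals and their endpoints cover $I$. They do not depend on
$n$. Each run lies inside one of these intervals or contains an endpoint, and each endpoint belongs
to at most two runs. This proves the bound.

{\em Step 4: the limit.} At a reset, take $h_i$ with $h_i\beta_i\sim R_i(\beta_{i-1},\cdot)$ and
$|h_i|=\rho(\beta_i,h_i\beta_i)$. Similarly take $u_0$ of minimal length with
$u_0\gamma_0\sim x_{t_0}$. By (L1), $u^n_{t_i}=u_0h_1\cdots h_i$ is a lift along
$\beta^n_t=b^n_t\gamma_t$ on $\Delta_n$, where $|b^n_t|\le A_0+1$. Give $h_i$ weight $2$ at a reset
and weight $cv_i$ otherwise, and let $w_n(t)$ be the total weight up to time $t$. By Step~3,
$w_n(T')$ is bounded.

By (\ref{near}) and equivariance, $\sum_iP(|h_i|>2A+2A_0+2)$ is at most the right side of
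(\ref{tail}). Also $|u_0|$ is stochastically smaller than $\sup_I|g_t|$. Since
\[|u^n_t|\le|u_0|+(N_1+1)(1+\max_i|h_i|),\]
Lemma~\ref{osc} shows that $u^n_t$ is tight in $n$. Along a subsequence, $b^n_t\to b_t$ and
$w_n(t)\to w(t)$ for all $t\in\Delta$, and $u^n\to u$ in finite dimensional distributions on
$\Delta$. By (L2) and (L3), $u$ is a lift along $\beta_t=b_t\gamma_t$. Its increment $u_s^{-1}u_t$
has weight $w(t)-w(s)$.

On a finite subset of $\Delta$, the number of disjoint intervals $(s,t]$ with
$|u_s^{-1}u_t|\ge2\varepsilon$ is at most $N_\varepsilon$, since each contains some $\tau_l$. By
Lemma~\ref{osc} and monotone convergence, the maximal number of such intervals with endpoints in
$\Delta$ is almost surely finite for every $\varepsilon$. The metric $|g^{-1}h|$ is complete, so $u$
has one-sided limits everywhere in $I$.

Finally, $u_t\beta_t$ and $g_t\gamma_t$ have the same law on $\Delta$, so we may couple $u$ and $g$
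to make them equal. Fix a sample point $\omega$ at which they are equal and at which $u$ and $g$
have one-sided limits. The nonrandom path $b'_t=u_t(\omega)^{-1}g_t(\omega)$ has one-sided limits,
and $\beta_t=b'_t\gamma_t$. By (L2), $u_tb'_t$ is the required lift. \eop

\begin{theo}\label{th1}
Let $\gamma$ be a reference path and let $0\le T<T'\le\zeta$. There is an angular part on $[T,T')$
relative to $\gamma$ which is a nonhomogeneous \levy process in $K$ if and only if there is one
which is rcll.
\end{theo}

\pf Necessity is trivial. For the converse, take $T=T_0<T_1<\cdots\uparrow T'$ with $T_j\in D$ for
$j\ge1$. Apply Lemma~\ref{main} on each $[T_j,T_{j+1}]$ and join the lifts by (L1). This gives a
lift $k$ along $\gamma$ on $D\cap[T,T')$ with one-sided limits. The process $k_{t+}$ is rcll and has
independent increments. Because $x_t$ and $\gamma_t$ are right continuous, it is an angular part.
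\eop

The theorem makes the representation of \cite{L14}, by a drift, a covariance function and a \levy
measure function on $K$, available for all such processes.

Let $M$ be a closed subgroup of $K$, and let $o=eM$. An rcll process in $K/M$ has the form $g_to$
with $g$ rcll, and $g$ may be taken continuous if the process is. One uses local sections of
$K\to K/M$, changes the section at successive exit times, and matches the pieces by right
multiplication by elements of $M$.

\begin{coro}\label{co1}
Let $X=Y\times(K/M)$, with $M$ any closed subgroup, and let $x_t=(y_t,z_t)$. Given the radial path,
$z_t$ is equal in law on $[0,\zeta)$ to $k_to$, where $k_t$ is a nonhomogeneous \levy process in $K$
and the law of $k_s^{-1}k_to$ is $M$-invariant for all $s<t$.
\end{coro}

\pf Apply Theorem~\ref{th1} with $\gamma_t=(y_t,o)$. The $M$-invariance holds for the lift in its
proof, by the equivariance of $R_{s,t}$, and it passes to right limits. \eop

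For compact $M$, applied to the process killed on leaving the regular orbits, this is Theorem~3 of
\cite{L09}. We now continue the angular part through the times at which it cannot be rcll. For a
reference path $\gamma$, let $U(\gamma)$ be the set of times having a neighborhood in $[0,\zeta)$ on
which some angular part relative to $\gamma$ is rcll.

\begin{theo}\label{th2}
Assume that $K_{y_t}$ is compact for all $t\in D$. Then reference paths exist. For each reference
path $\gamma$, there is an angular part on all of $[0,\zeta)$ which has independent increments and
whose paths are rcll on $U(\gamma)$.
\end{theo}

\pf Write $U=U(\gamma)$ as a union, locally finite in $U$, of compact intervals $I_1,I_2,\ldots$
with dyadic endpoints and disjoint interiors, each carrying an rcll angular part. Let $k^{(j)}$ be
the lift on $D\cap I_j$ given by Lemma~\ref{main}. Choose finite grids increasing to $D$, the $n$-th
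of which contains the endpoints of $I_1,\ldots,I_n$. By (L1), there is a lift $k^n$ along $\gamma$
on the $n$-th grid whose increments in $I_j$ are distributed as those of $k^{(j)}$, for $j\le n$.
For $t\in D$,
\[P(k^n_t\in B_AK_{\gamma_t})=P(x_t\in B_A\gamma_t),\]
and $B_AK_{\gamma_t}$ is compact. So $k^n_t$ is tight, and a subsequence converges to a lift $k$
along $\gamma$ on $D$. Its increments in each $I_j$ have the law of those of $k^{(j)}$, so it has
one-sided limits at all points of $U$. We realize $x_t$ as the right limit of $k_s\gamma_s$.

For $t\in[0,\zeta)$, let $t(n)$ be the least multiple of $2^{-n}$ greater than $t$; it is in $D$ for
large $n$. We choose nonrandom $a_n(t)\in K$ such that $k_{t(n)}a_n(t)$ is tight in $n$. For
$t\in U$, take $a_n(t)=e$. Otherwise fix $T\in D$ with $T>t$, and compact sets $A_l$ with
$P(k_T\in A_l)>1-2^{-l}$. For large $n$, $k_T$ is the product of $k_{t(n)}$ and an independent
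element. By Fubini's theorem there are $a_{n,l}$ with $P(k_{t(n)}a_{n,l}\in A_l)>1-2^{-l}$. These
events for $1$ and $l$ intersect, so $a_{n,l}^{-1}a_{n,1}\in A_l^{-1}A_1$. Then $a_n(t)=a_{n,1}$
satisfies
\[P\bigl(k_{t(n)}a_n(t)\in A_lA_l^{-1}A_1\bigr)>1-2^{-l}.\]

Fix a free ultrafilter on the integers. Along it, the joint law of $(k_s)_{s\in D}$ and of
$k_{t(n)}a_n(t)$, for $t$ in any finite set, converges weakly. The limits are consistent. By
Kolmogorov's theorem they define a process $\tilde k_t$, $0\le t<\zeta$, jointly with $k$ and hence
with $x$. It has independent increments because its approximations do. The nonrandom points
\[a_n(t)^{-1}\gamma_{t(n)}=(k_{t(n)}a_n(t))^{-1}x_{t(n)}\]
converge in law along the ultrafilter to $\tilde k_t^{-1}x_t$. A weak limit of point masses is a
point mass. Hence $x_t=\tilde k_t\beta_t$ almost surely, for a nonrandom $\beta_t$.

For $t\in U$, we have $\beta_t=\gamma_t$, and we take the version $\tilde k_t=k_{t+}$, which is rcll
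on $U$. For $t\notin U$, write $\beta_t=b_t\gamma_t$ and replace $\tilde k_t$ by $\tilde k_tb_t$.
This preserves the independence of the increments and gives the required angular part.

To see that a reference path exists, carry out the construction of $\beta$ with $U$ replaced by the
empty set and with $\gamma_t=y_t$ for $t\in D$. \eop

\begin{coro}\label{co2}
If the action is proper, Theorem~\ref{th2} applies. Moreover, $\gamma$ may be chosen so that
$U(\gamma)$ contains every open interval on which $x_t$ and $x_{t-}$ keep a single orbit type.
\end{coro}

\pf The isotropy groups are compact. By the slice theorem \cite[Chapter 2]{DK}, the set of points of
a given orbit type is, locally over its orbit space, equivariantly a product $V\times(K/M)$. Cut
each maximal interval of the stated kind into a locally finite family of intervals $[s,t)$, on each
of which the orbit path has compact closure in one such $V$. There let $\gamma$ be the orbit path
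times $o$, and lift the $K/M$ component to $K$ as above. Elsewhere put $\gamma_t=y_t$. \eop

Now let $K$ be compact. Take an $\Ad$-invariant inner product on $\myk$, and let $|g|$ be the
minimum of $1$ and the Riemannian distance from $e$. This has all the properties used above, and
makes $\rho$ invariant under $K$. Thus
\[V(s,t)=\iint\rho(p,p')^2R_{s,t}(x,dp)R_{s,t}(x,dp')\]
does not depend on $x\in O_s$. Let $V_n(I)$ be the sum of $V(s,t)$ over consecutive multiples $s<t$
of $2^{-n}$ in $I$.

\begin{theo}\label{th3}
Let $K$ be compact and $0\le T<T'\le\zeta$. A nonhomogeneous \levy angular part on $[T,T')$ exists,
relative to some reference path, if and only if $\sup_nV_n([T,T''])<\infty$ for every
$T''\in(T,T')$.
\end{theo}

\pf The spread $v$ of $R_{s,t}(x,\cdot)$ does not depend on $x$, and $v\le V(s,t)\le4v/r^2$ because
$\rho\le1$. Each run in the proof of Lemma~\ref{main} has total spread at most $\eta+r^2$. So Step~3
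proves necessity.

Conversely, take $T_j$ as in the proof of Theorem~\ref{th1}. On the dyadic grids in $[T_j,T_{j+1}]$,
use a single run with no resets. The total weight is bounded by hypothesis, and tightness is
automatic. Step~4, without its last paragraph, gives a lift with one-sided limits along some path
$\beta$. By (L2) we may arrange that $\beta=y$ at the dyadic endpoints, and then join these lifts to
a lift $u$ on $D\cap[T,T')$. Since $u_t$ and $u_t\beta_t$ have one-sided limits, so does $\beta_t$.
Take $\gamma_t=\beta_{t+}$ on $[T,T')$, $\gamma_t=y_t$ elsewhere, and $k_t=u_{t+}$. \eop

\section{Skew products}

In this section $X=Y\times(K/M)$ with $M$ closed, $x_t=(y_t,z_t)$ is continuous before $\zeta$, and
$\gamma_t=(y_t,o)$. We identify each orbit with $K/M$. Neither irreducibility nor an invariant
metric on $K/M$ is assumed.

\begin{theo}\label{th4}
The process $k_t$ in Corollary~\ref{co1} may be taken continuous. Moreover, given the radial path,
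$z_t$ is equal in law on $[0,\zeta)$ to $u_tb_to$, where $u_t$ solves the Stratonovich equation
\[du_t=\sum_i\xi_i(u_t)\circ dZ^i_t,\qquad Z_t=\int_0^t\sigma_s\,dW(a_s).\]
Here $W$ is a standard Brownian motion in $\myk$ independent of $u_0$. The continuous path $b_t$ in
$K$, the continuous nondecreasing clock $a_t$, and the bounded matrix function $\sigma_t$ are
nonrandom once the radial path is given.
\end{theo}

\pf Let $I$ be a compact interval with endpoints in $D$, and let $g$ be a continuous angular part on
$I$. We use the notation and constants of the proof of Lemma~\ref{main}. Let $S(z)$ be an element of
minimal length with $S(z)o=z$, chosen in a Borel way. For $s\in\Delta$, the process
$S(z_s)^{-1}z_t$, $t\in\Delta$, $t\ge s$, is independent of the past and is the chain started at $o$
at time $s$. By uniform continuity and (\ref{lip}),
\begin{equation}\label{unif}
\sup_{0\le t-s\le\tau}\rho(o,S(z_s)^{-1}z_t)\to0\quad\mbox{almost surely as }\tau\to0.
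\end{equation}
The increments over the intervals of $\Delta_n$ are independent, so (\ref{unif}) also gives
\begin{equation}\label{lind}
\sum_iR_i(o,\{\rho(o,\cdot)>\varepsilon\})\to0\quad\mbox{as }n\to\infty,
\mbox{ for each }\varepsilon>0.
\end{equation}

Let $\eta'\le\eta$, with $\delta'$ given by Lemma~\ref{escape}. Suppose that a portion of a run
starts at $\beta_l=ao$, $|a|\le A_0+1$, and accumulates spread $\eta'$. By that lemma with $p_i=ao$,
the chain started at $ao$ moves farther than $\delta'$ from $ao$ with probability at least
$\delta'$. By (\ref{unif}) and (\ref{lip}), the portion must last longer than some $\tau(\eta')>0$
which does not depend on $n$ or $l$. Cutting $I$ into dyadic pieces shorter than $\tau(\eta)$, and
keeping the same constants, we may therefore assume that there are no resets. Letting $\eta'\to0$
then shows that $\max_iv_i\to0$ and that $w$ is uniformly continuous on $\Delta$.

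Write $\beta_{i-1}=\alpha_io$ with $|\alpha_i|\le A_0+1$. Then
$h_i\beta_i\sim\alpha_iR_i(o,\cdot)$, and (\ref{lind}) gives
$\sum_iP(\rho(h_i\beta_i,\alpha_io)>\varepsilon)\to0$. Also $\max_iP(|h_i|>\varepsilon)\to0$. Hence
$\rho(\beta_i,\alpha_io)\le2\varepsilon$ for all $i$ when $n$ is large, and so
$\sum_iP(|h_i|>3\varepsilon)\to0$, for every $\varepsilon>0$.

If a product of steps of length at most $\varepsilon$ has length greater than $3\varepsilon$, then
$N_\varepsilon\ge2$. By Lemma~\ref{osc}, the limit $u$ in Step~4 satisfies
\[P(|u_s^{-1}u_t|>3\varepsilon)\le c_\varepsilon^2\,(w(t)-w(s))^2.\]
The sum of these bounds over the intervals of $\Delta_n$ tends to $0$. So the largest increment of
$u$ over these intervals tends to $0$ in probability. As $u$ has one-sided limits, it extends
continuously to $I$. Then $b'_t=u_t(\omega)^{-1}g_t(\omega)$ is continuous too. Joining the pieces
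gives a continuous $k$.

We now use the following result of \cite{SV,F}, stated in \cite[\S2]{L14}. For a continuous process
$k$ with independent increments, there are a nonrandom continuous path $b$ in $K$ with $b_0=e$, and
a continuous symmetric matrix function $\Gamma$ with $\Gamma(0)=0$ and nonnegative definite
increments, such that $u_t=k_tb_t^{-1}$ makes
\[f(u_t)-\frac12\int_0^t\sum_{i,j}[\Ad(b_s)\xi_i][\Ad(b_s)\xi_j]f(u_s)\,d\Gamma_{ij}(s)\]
a martingale for all $f\in C_c^\infty(K)$. Put $Z_t=\int_0^tu_s^{-1}\circ du_s$. By It\^{o}'s
formula, $Z$ is a continuous local martingale in $\myk$ with the nonrandom covariance
$\tilde\Gamma(t)=\int_0^t\Ad(b_s)\,d\Gamma(s)\,\Ad(b_s)^{\top}$. It is therefore Gaussian with
independent increments, and independent of $u_0$. Take $a=\mathrm{Trace}\,\tilde\Gamma$ and
$\sigma=(d\tilde\Gamma/da)^{1/2}$. The equation for $u$ has a unique strong solution, which
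completes the proof. \eop

The examples of \cite{EHW} show that $b_t$ cannot be omitted. We do not claim that $a$, $b$ and
$\sigma$ are adapted to the radial process, as the clock in Theorem~4 of \cite{L09} is.

\section{Examples}

In Examples 2 to 4 the radial path is deterministic and the process is inhomogeneous in time. It
becomes an invariant homogeneous Markov process if we add time as a coordinate on which $K$ acts
trivially, and make all points outside the visited orbits traps. We use the inequality
\begin{equation}\label{char}
1-|Ee^{iq\theta}|^2\le q^2(1-|Ee^{i\theta}|^2)
\end{equation}
for a real random variable $\theta$ and an integer $q\ge1$. It follows from
$1-\cos qx\le q^2(1-\cos x)$ by symmetrization.
\vspace{2ex}

\noindent{\bf Example 1:} \ {\em The angular part in Theorem~\ref{th2} need not be rcll for all
time.} Let $x_t$ be a real Brownian motion and $K=\{\pm1\}$. Given $|x_t|$, the excursions have
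independent fair signs, and every zero is a limit of infinitely many excursions. So for every
$\gamma$, the set $U(\gamma)$ contains no zero. For $\gamma_t=|x_t|$ it is exactly the complement of
the zero set. Similarly, let $x_t$ be a planar Brownian motion started at the origin, and
$K=SO(2)$. The angle runs on the clock $\int ds/|x_s|^2$, which diverges at $0$. So
$0\notin U(\gamma)$ for every $\gamma$, while $U(|x|)=(0,\infty)$.
\vspace{2ex}

\noindent{\bf Example 2:} \ {\em Compact isotropy is needed in Theorem~\ref{th2}.} Let
$\theta\in K=\bR$ act on $\bC$ by multiplication by $e^{i\theta}$. Let
$x_t=(1-t)\exp\{iW(-\log(1-t))\}$ for $t<1$, where $W$ is a real Brownian motion, and let $x_t=0$
for $t\ge1$. Suppose that an angular part $k$ on $[0,1]$ has independent increments. Put
$t_j=1-e^{-j}$, and let $\psi_j$ be the characteristic function of $k_{t_j}-k_{t_{j-1}}$. Then
$|\psi_j(1)|^2=e^{-1}$, and (\ref{char}) gives $|\psi_j(1/q)|^2\le1-(1-e^{-1})/q^2$ for all $j$.
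So the characteristic function of $k_1-k_0$ vanishes at $1/q$ for every $q$, which is impossible.
\vspace{2ex}

\noindent{\bf Example 3:} \ {\em Theorem~\ref{th1} fails for actions that are only continuous.} Let
$X\subset\bC$ consist of the origin and the circles of radius $1/n$, $n\ge1$. Let $k\in K=U(1)$ act
on the $n$-th circle by multiplication by $k^{q_n}$, where $q_n=\lceil\sqrt n\,\rceil$. Put
$t_n=1-1/n$, and let $\theta_n$ be independent and uniform on $[0,2\pi)$. Let
$x_t=e^{i\theta_n}/n$ on $[t_n,t_{n+1})$, and $x_t=0$ for $t\ge1$. Relative to $\gamma_t=|x_t|$,
there is an rcll angular part, equal to $e^{i\theta_n/q_n}$ on $[t_n,t_{n+1})$ and to $1$ for
$t\ge1$.

Suppose that an angular part $k$ has independent increments, and let
$h_n=k_{t_{n-1}}^{-1}k_{t_n}$. If $q_n=q_{n-1}$, then $h_n^{q_n}$ is uniform, and
$|Eh_n|^2\le1-q_n^{-2}$ by (\ref{char}). The sum of $q_n^{-2}$ over these $n$ diverges. Hence
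$E[k_{t_m}^{-1}k_{t_n}]\to0$ as $n\to\infty$ for each $m$, and $k$ cannot have an almost sure left
limit at $1$.
\vspace{2ex}

\noindent{\bf Example 4:} \ {\em The continuity in Theorem~\ref{th4} fails if the isotropy group
varies.} Let $U(1)$ act on $\bC$. Let $x_t=1-t$ on $[0,1]$, $x_t=0$ on $[1,2]$, and
$x_t=(t-2)e^{i\theta}$ for $t\ge2$, with $\theta$ uniform. Relative to $\gamma_t=|x_t|$, there is a
continuous angular part, which turns through $\theta$ during $[1,2]$. For any angular part $k$, the
increment $k_0^{-1}k_3$ is uniform. If $k$ were continuous with independent increments, then
$E[k_0^{-1}k_3]$ would be a finite product of numbers close to $1$, and so could not vanish. Thus
every \levy angular part has jumps.

\end{document}
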